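\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\tup}[1]{\langle #1\rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Partb}{\mathbf{Part}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
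\newtheorem{definition}[theorem]{Definition}
\begin{document}
\title{Separating the ultrafilter numbers of the random and Cohen algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We show that the ultrafilter number of the random algebra can be strictly smaller than the ultrafilter number of the Cohen algebra. This answers a question of Brendle and Parente, and implies that ZFC proves no inequality between the two cardinals. In our model the former is $\aleph_2$, while the latter is the continuum and may be arbitrarily large. We also show that $\aleph_2$ cannot be replaced by $\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be an atomless Boolean algebra; its \emph{ultrafilter number} $\uu(\B)$ is the least size of a base for an ultrafilter on $\B$, that is, the least character of a point in its Stone space. The Cohen algebra $\C_\omega$ and the random algebra $\B_\omega$ thus give two cardinal invariants of the continuum, which were studied by Brendle and Parente~\cite{BP}. Both are at least $\uu$. Moreover, $\cof(\N)\le\uu(\B_\omega)$ by the work of Burke~\cite{Burke}, and $\cof(\M)\le\uu(\C_\omega)$ by a theorem of Brendle, Hru{\v s}{\'a}k, and Parente~\cite{BHP}.

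Brendle and Parente proved the consistency of $\uu(\C_\omega)<\uu(\B_\omega)$ and asked, at the end of \cite[Section 3]{BP}, whether $\uu(\B_\omega)<\uu(\C_\omega)$ is consistent as well. The known lower bounds are of no help here, since $\cof(\M)\le\cof(\N)$. We give a positive answer: if CH holds and $\lambda=\lambda^{\aleph_0}>\aleph_2$, then there is a cardinal-preserving extension in which
\[
\uu=\dd=\aleph_1\quad<\quad\cof(\N)=\uu(\B_\omega)=\aleph_2\quad<\quad\uu(\C_\omega)=2^{\aleph_0}=\lambda.
\]

Section~\ref{section:zfc} contains the results which do not involve forcing. We show that $\uu(\B_\omega)=\aleph_1$ implies $\uu(\C_\omega)=\aleph_1$, and record a short answer to the question of \cite{BHP} about maximal antichains in $\B_\omega$. We then give a criterion for every ultrafilter on $\C_\omega$ to have a projection containing no ``thin'' set. Containing thin sets is a weak form of the property which defines the Laver ultrafilters of Horvath and {\"O}zalp~\cite{HO}.

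The forcing is defined in Section~\ref{section:forcing}. It adds $\aleph_2$ generic objects called columns, together with $\lambda$ generic objects called tracks. Section~\ref{section:measure} is dedicated to a density theorem for its conditions, in the spirit of the results on products of finite sets of Di Prisco, Llopis, and Todorcevic~\cite{DLT}, Shelah and Zapletal~\cite{SZ}, and Todorcevic and Tyros~\cite{TT}. In Section~\ref{section:sealing} we prove that names can be read continuously. This uses the halving technique of Ros{\l}anowski and Shelah~\cite{RS}, which was applied to large continuum in \cite{KS,FGKS}.

Finally, in Section~\ref{section:ultra} we obtain an ultrafilter on $\B_\omega$ generated from the columns alone. On the other hand, a base of size less than $\lambda$ ignores infinitely many tracks, and we deduce that the ultrafilter it generates has only projections containing thin sets. The idea of playing isomorphic copies of a condition against each other in this step comes from the proof, by Chodounsk{\'y} and Guzm{\'a}n~\cite{CG}, that there are no P-points in Silver extensions.

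\section{Antichains and projections}\label{section:zfc}

Let $\mu$ be the measure on $\B_\omega$ and write $\mu(a\mid b)=\mu(a\wedge b)/\mu(b)$. We regard $\B_\omega$ as a Polish space with the metric $\mu(a\bigtriangleup b)$. ``Almost all'' means all but finitely many.

For $f\in{}^\omega\B$ let $\supp f=\{n\mid f(n)>0\}$, and let $\Fin$ be the ideal of those $f$ with finite support. As in \cite{BHP}, $\dd(\Partb(\B))$ is the least size of a family of maximal antichains which contains a refinement of every maximal antichain, and $\dd(\Partb^*(\B))$ is the analogous number for almost refinement.

\begin{theorem}[{Burke~\cite{Burke}; \cite[Section 3]{BP}; \cite[Section 3 and Proposition 5.3]{BHP}}]\label{theorem:known}\leavevmode
\begin{enumerate}
\item $\uu+\cof(\N)\le\uu(\B_\omega)=\uu({}^\omega\B_\omega/\Fin)$;
\item $\dd(\Partb(\C_\omega))=\cof(\M)$;
\item $\cof(\N)\le\dd(\Partb^*(\B_\omega))=\dd(\Partb(\B_\omega))$.
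\end{enumerate}
\end{theorem}

Whether equality holds in the last item is asked in \cite[Question 3.16]{BHP}.

\begin{proposition}\label{proposition:part} $\dd(\Partb(\B_\omega))=\cof(\N)$.
\end{proposition}
\begin{proof} Let $C$ be the countable set of continuous maps ${}^\omega2\to\omega$. By Bartoszy{\'n}ski's theorem \cite[Section 2.3]{BJ}, there are $\cof(\N)$ functions $\psi$, with $\psi(n)\in[C]^{\le2^n}$, such that every sequence in $C$ eventually passes through one of them. Given $\psi$, let $E_n$ be the union of those sets $\{u\ne v\}$, with $u\in\psi(n)$ and $v\in\psi(n+1)$, which have measure at most $2\cdot8^{-n}$. Then $\mu(E_n)\le4\cdot2^{-n}$. For each $n_0$, partition almost every point according to the least $n\ge n_0$ such that it lies outside $\bigcup_{i\ge n}E_i$, and according to the values of the members of $\psi(n)$ at that point.

View a maximal antichain as a measurable map $f\colon{}^\omega2\to\omega$, and choose $f_n\in C$ with $\mu(f\ne f_n)\le8^{-n}$. If $f_n\in\psi(n)$ for all $n\ge n_0$, then for such $n$ we have $f=f_n$ almost everywhere outside $\bigcup_{i\ge n}E_i$. Hence the partition given by $\psi$ and $n_0$ refines the antichain.
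\end{proof}

\begin{proposition}\label{proposition:one} If $\B$ is complete, atomless, and c.c.c., and $\uu=\dd(\Partb(\B))=\aleph_1$, then $\uu(\B)\le\aleph_1$.
\end{proposition}
\begin{proof} Fix a maximal antichain $\{a_n\mid n<\omega\}$, a non-principal ultrafilter $W$ on $\omega$ with a base of size $\aleph_1$, and a witness $\{A_\xi\mid\xi<\omega_1\}$ for $\dd(\Partb(\B))$. Since ${}^\omega\B/W$ is countably saturated, there is a sequence $\tup{f_\xi\mid\xi<\omega_1}$, decreasing modulo $W$, such that $0<f_\xi(n)\le a_n$ and each $f_\xi(n)$ is below a member of $A_\xi$. The elements $\bigvee_{n\in X}f_\xi(n)$, for $\xi<\omega_1$ and $X$ in the base of $W$, generate a filter. It is an ultrafilter, because every $\{b,\neg b\}$ is refined by some $A_\xi$.
\end{proof}

\begin{corollary}\label{corollary:one} If $\uu=\cof(\M)=\aleph_1$ then $\uu(\C_\omega)=\aleph_1$, and if $\uu=\cof(\N)=\aleph_1$ then $\uu(\B_\omega)=\aleph_1$. In particular, $\uu(\B_\omega)=\aleph_1$ implies $\uu(\C_\omega)=\aleph_1$.
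\end{corollary}

We now fix integers $1\le h_m<H_m$, to be specified in the next section. Let $T$ be the tree of finite initial segments of elements of $\prod_mH_m$, and identify $\C_\omega$ with the regular open algebra of this space.

\begin{definition} A \emph{slalom} is a sequence $\varphi$ with $\varphi(m)\in[H_m]^{\le h_m}$. A point $e\in\prod_mH_m$ \emph{avoids} $\varphi$ if $e(m)\notin\varphi(m)$ for almost all $m$. A set $X\subseteq T$ is \emph{thin} if $\abs{\{s(m)\mid s\in X,\ \abs{s}>m\}}\le h_m$ for almost all $m$.
\end{definition}

If $U$ is an ultrafilter on $\C_\omega$ and $A\subseteq T$ is a maximal antichain, then the \emph{projection}
\[
U_A=\Bigl\{X\subseteq T\Bigm|\bigvee\{[s]\mid s\in X\cap A\}\in U\Bigr\}
\]
is an ultrafilter on $T$. As $u$ ranges over a base of $U$, the sets $\{s\in A\mid[s]\wedge u>0\}$ form a base of $U_A$.

\begin{lemma}\label{lemma:criterion} Suppose that:
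\begin{enumerate}
\item\label{crit1} there is a set $E$ of $\aleph_1$ points such that every slalom is avoided by a member of $E$;
\item\label{crit2} any $\aleph_1$ slaloms are avoided by a single point.
\end{enumerate}
Then every ultrafilter on $\C_\omega$ has a projection which contains no thin set.
\end{lemma}
\begin{proof} Let $U$ be a counterexample. For every $A$, choose a thin $X_A\in U_A$ and a slalom $\varphi_A$ which, at almost all $m$, contains the values of all members of $X_A$. Write $A\preceq A'$ if the set of nodes extending some member of $A$ belongs to $U_{A'}$. This is a linear preorder on maximal antichains of $T$.

Let $o$ be the point such that $[o\rest n]\in U$ for all $n$. For a point $e$, let $A_e$ be the maximal antichain of minimal $s\in T$ for which there are $m'<m<\abs{s}$ with $s(m')\ne o(m')$ and $s(m)=e(m)$. If $A_e\preceq A$, then $e$ does not avoid $\varphi_A$. Indeed, for every $n$ some $s\in X_A$ is compatible with $o\rest n$ and extends a member of $A_e$, so that $s(m)=e(m)$ for some $m>n$.

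By \eqref{crit1}, the set $\{A_e\mid e\in E\}$ is therefore unbounded, hence cofinal. By \eqref{crit2}, some $e^*$ avoids $\varphi_{A_e}$ for all $e\in E$. But $A_{e^*}\preceq A_e$ for some $e\in E$, a contradiction.
\end{proof}

\section{The forcing}\label{section:forcing}

From now on, the ground model satisfies CH and $\lambda=\lambda^{\aleph_0}\ge\aleph_2$. Define recursively
\begin{gather*}
N_m=(m+4)\prod_{i<m}\bigl((i+1)\abs{\Gamma_i}\bigr)^{i^2},\qquad P_m=2^{2^{N_m}},\qquad L_m=2^{mP_m},\\
h_m=2^{2L_m^{m+1}+2},\qquad H_m=2^mh_m^2,\qquad T_m=\prod_{i\le m}H_i,\qquad\Gamma_m=\F_2^{(m+1)\times T_m}.
\end{gather*}
We write $P$ for the function $m\mapsto P_m$.

Let $\Omega$ be the space of pairs $x=\tup{g,z}$, where $g_\xi(m)\in\Gamma_m$ and $z_\tau(m)\in m+1$ for $\xi<\omega_2$, $\tau<\lambda$, and $m<\omega$. We call $\xi$ a \emph{row}, $\tau$ a \emph{track}, and $m$ a \emph{level}. For $\alpha<\omega_2$, \emph{column} $\alpha$ consists of the rows $\omega\alpha+j$ with $j<\omega$.

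Given a countable set of columns and a finite interval $J$, a \emph{filling} assigns values to the rows of these columns at the levels in $J$. The restriction of a filling $y$ to the rows below $\beta$ is $y\rest\beta$.

We regard a non-empty $A\subseteq\Gamma_m^d$ as a tree of height $d$. Its \emph{branching measure} is obtained by starting at the root and repeatedly choosing a successor uniformly.

\begin{definition} The set $A$ is \emph{$k$-bushy} if, for $j<d$, every node of length $j$ has at least $2^{-kL_m^{m-j}}\abs{\Gamma_m}$ successors.

Let $k$ now be a function on $J$. A finite non-empty set $S$ of fillings is \emph{$\tup{\alpha,d,k}$-bushy} if for every $y\in S$ the following holds: the values taken on the first $d$ rows of column $\alpha$ by those $y'\in S$ with $y'\rest\omega\alpha=y\rest\omega\alpha$ form a product $\prod_{m\in J}A_m$ of $k(m)$-bushy sets.

A probability measure on $S$ is \emph{$\tup{\alpha,d,k}$-regular} if, conditionally on the rows below $\omega\alpha$, the law of the first $d$ rows of column $\alpha$ is the product over $m\in J$ of the branching measures of some $k(m)$-bushy sets. Replacing $\alpha$ by a set $w$ means that the property holds for all columns in $w$.
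\end{definition}

Both properties persist if we decrease $d$, increase $k$, or take products over consecutive intervals. We shall use two elementary facts.
\begin{itemize}
\item[(E1)] If $B\subseteq A\subseteq\Gamma_m^d$ has branching measure at least $\eta>0$, then $B$ has a non-empty subset in which every node keeps at least a fraction $\eta2^{-d}$ of its successors in $A$.
\item[(E2)] If $A$ and $X$ are probability spaces, $A$ is finite, and $Y\subseteq A\times X$ has measure at least $\eta$, then $Y$ contains a rectangle whose sides have measure at least $\eta/2$ and $\eta2^{-1-\abs{A}}$, respectively.
\end{itemize}
For (E1), keep a node of length $j$ as long as the relative measure of $B$ above it is at least $\eta2^{-j}$. For (E2), apply the pigeonhole principle to the sections of measure at least $\eta/2$.

\begin{lemma}\label{lemma:extract} Let $m=\min J$, let $w$ be a set of at most $m$ columns, and let $d\le m$.
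\begin{enumerate}
\item\label{ex1} Every $\tup{w,d,k}$-bushy set has a $\tup{w,d,k}$-bushy subset which carries a $\tup{w,d,k}$-regular measure and whose members are determined by the first $d$ rows of the columns in $w$.
\item\label{ex2} If $\nu$ is $\tup{w,d,k}$-regular and $\nu(S)\ge2^{-P_m/2}$, then $S$ has a $\tup{w,d,k+P}$-bushy subset.
\end{enumerate}
\end{lemma}
\begin{proof} \eqref{ex1} Go through the columns of $w$ in increasing order. Keep all possible values of their first $d$ rows, and keep just one continuation on each intervening stretch of rows. The branching measures define the required measure.

\eqref{ex2} Let $\eta=\nu(S)$ and $\alpha=\min w$. Fix a value of the rows below $\omega\alpha$ given which $S$ has measure at least $\eta$. Consider the values of the first $d$ rows of column $\alpha$ given which $S$ has measure at least $\eta/2$; they form a set $Y\subseteq\prod_{n\in J}A_n$ of measure at least $\eta/2$. Apply (E2) at each level in increasing order, and then (E1), to find a product $\prod_nA'_n\subseteq Y$. For each member of this product, repeat the argument with the next column and $\eta/2$. After the last column, choose one member of $S$.

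Since $\sum_{i\in J\cap n}(1+\abs{A_i})\le2N_n$, every node of every $A'_n$ keeps a fraction at least $2^{-e}$ of its successors, where $e=P_m/2+\abs{w}+1+2N_n+d\le P_n$.
\end{proof}

We refer to the passage to a subset as in \eqref{ex1} as \emph{pruning}.

A \emph{block} on $J$, for countable sets $a$ of columns and $u$ of tracks, is a product $S\times\prod_{\tau\in u}R_\tau$. Here $S$ is a finite non-empty set of fillings, and $R_\tau\subseteq\prod_{m\in J}(m+1)$ is a non-empty set of \emph{strings}, any two of which differ at every level of $J$. We require almost all $R_\tau$ to be singletons, and call the block bushy if $S$ is.

\begin{definition} A condition $p\in\PP$ consists of countable sets $a_p\subseteq\omega_2$ and $u_p\subseteq\lambda$, a partition of $\omega$ into finite intervals with a block on each, real functions $k_p$ and $\theta_p$, and a \emph{promise} $\tup{b_p,c_p}$. Its \emph{body} $[p]$ is the set of $x\in\Omega$ which pass through all the blocks. We require:
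\begin{itemize}
\item[(P1)] For all $\alpha\in a_p$ and $d<\omega$, almost all blocks are $\tup{\alpha,d,k_p}$-bushy. For all $\tau\in u_p$, the number of strings on $\tau$ tends to infinity.
\item[(P2)] $0\le k_p(m)\le\theta_p(m)\le L_m$, and for each $l$ we have $\theta_p(m)-k_p(m)\ge2^{lP_m}$ for almost all $m$.
\item[(P3)] $b_p\in{}^\omega\B_\omega\setminus\Fin$, and $c_p=\tup{c_p^n\mid n<\omega}$ is a sequence of Borel functions of the columns in $a_p$, with values $c_p^n(g)\le b_p(n)$ in $\B_\omega$. For each $m$, almost all $c_p^n$ are independent of the levels below $m$. Finally, $\mu(c_p^n(g)\mid b_p(n))$ tends to $1$ along $\supp b_p$, uniformly on $[p]$.
\end{itemize}
\end{definition}

The least elements of the intervals are the \emph{boundaries} of $p$. A partial assignment is \emph{allowed} by $p$ if it extends to a point of $[p]$. We say that $q$ \emph{refines $p$ above $n$} if $n$ is a boundary of $q$, all boundaries of $q$ from $n$ on are boundaries of $p$, and all members of the blocks of $q$ above $n$ are allowed by $p$.

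\begin{definition} Let $q\le^*p$ if:
\begin{itemize}
\item $a_q\supseteq a_p$, $u_q\supseteq u_p$, and $q$ refines $p$ above some $n$;
\item $k_p\le^*k_q$ and $\theta_q\le^*\theta_p$;
\item for almost all $n$, we have $c_q^n\le c_p^n$ on $[q]$.
\end{itemize}
The forcing order is defined by $q\le p$ if and only if $q\le^*p$ and $[q]\subseteq[p]$.
\end{definition}

By the independence clause of (P3), the relation $\le^*$ is transitive, and changing finitely many blocks gives a $\le^*$-equivalent condition. When we modify a condition, the components which are not mentioned stay the same. Finitely many values of $k_p$ and $\theta_p$ may always be adjusted to meet (P2).

A \emph{node} of $p$ at a boundary $n$ is a member $t$ of the product of the blocks below $n$. Restricting these blocks to $t$ gives a condition $p\wedge t$. The conditions $p\wedge t$, for $n$ fixed, form a finite maximal antichain below $p$. Functions on $[p]$ and subsets of $[p]$ are understood to depend only on $a_p$ and $u_p$. Thus $[p]$ is treated as a compact metric space, with a base given by the nodes.

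Any column can be added to a condition: on each interval $J$, leave its first $\min J$ rows free and set the others to zero. Any track can be added, using all constant strings. Hence $\PP$ adds a point $\dot x=\tup{\dot g,\dot z}$, which lies in the body of every condition of the generic filter. By absoluteness, $p$ forces that $\dot x$ has every Borel property shared by all points of $[p]$.

\begin{lemma}\label{lemma:delta} Given conditions $p_\alpha$, for $\alpha<\omega_2$ of cofinality $\omega_1$, there are a set $\Delta$ and $\aleph_2$ indices such that, for any two of them $\alpha<\alpha'$:
\begin{enumerate}
\item\label{de1} $p_\alpha$ and $p_{\alpha'}$ have the same boundaries, the same $k$, $\theta$, and $b$, and the same strings on their common tracks;
\item\label{de2} $a_{p_\alpha}\cap\alpha=\Delta$ and $a_{p_\alpha}\subseteq\alpha'$;
\item\label{de3} an order isomorphism $a_{p_\alpha}\to a_{p_{\alpha'}}$ carries the fillings of $p_\alpha$ onto those of $p_{\alpha'}$.
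\end{enumerate}
Moreover, finitely many conditions which satisfy \eqref{de1} and \eqref{de2}, and allow the same fillings on $\Delta$, have a common extension. In particular, $\PP$ is $\aleph_2$-c.c.
\end{lemma}
\begin{proof} The first assertion follows from pressing down, CH, and the $\Delta$-system lemma. For the second, take the intersection of the bodies and the meet of the functions $c^n$. As $\Delta$ is an initial segment of each set of columns, and the conditions constrain each other only through $\Delta$, bushiness is preserved.
\end{proof}

\section{Measure}\label{section:measure}

Let $p\in\PP$. For each of its intervals $J$, choose $w_J\subseteq a_p$ and $d_J$, with $\abs{w_J},d_J\le\min J$, so that the block is $\tup{w_J,d_J,k_p}$-bushy, the sets $w_J$ increase to $a_p$, and $d_J\to\infty$. Take on the fillings of each block the measure given by Lemma~\ref{lemma:extract}.\eqref{ex1}, and on each set of strings the uniform measure. The product is called a \emph{natural measure} for $p$. At most $N_m$ nodes at a boundary $m$ have positive measure.

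\begin{theorem}\label{theorem:density} Let $\nu$ be a natural measure for $p$, let $\delta>0$, and let $K_n\subseteq[p]$ be Borel sets with $\nu(K_n)\ge\delta$. Then there is $q\le p$, with the same columns, tracks, and promise, such that $[q]\subseteq K_n$ for infinitely many $n$.
\end{theorem}
\begin{proof} We may assume that the $K_n$ are clopen. Indeed, choose clopen sets $K'_n$ with $\sum_n\nu(K_n\bigtriangleup K'_n)<\delta/4$, and a closed set $Z$ of measure greater than $1-\delta/2$ which misses all these differences. Write $Z$ as the intersection of a decreasing sequence of clopen sets $Z_n$, and replace $K_n$ by $K'_n\cap Z_n$ and $\delta$ by $\delta/4$.

By Ramsey's theorem and the Cauchy--Schwarz inequality, any infinite sequence of sets of measure at least $\eta$ has an infinite subsequence whose pairwise intersections have measure at least $\eta^2/2$.

Fix a cyclic order on each set of strings of $p$. A \emph{shift} is a finitely supported function $\sigma\colon u_p\to\omega$. For boundaries $m<m'$, let $\sigma_m^{m'}$ be the measure-preserving map which, in each block between $m$ and $m'$, advances the string on track $\tau$ by $\sigma(\tau)$ places. For a node $t$, let $t*x$ be the result of overwriting $x$ with $t$. Fix increasing sets $F_l$, consisting of at most $l$ columns and $l$ tracks, which exhaust those of $p$.

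We choose recursively boundaries $m_l\ge l$, the blocks of $q$ below $m_l$, increasing integers $n_l$, reals $\delta_l>0$, and sets of shifts $\Sigma_l$. Each $\Sigma_l$ is a product of $l$-element sets indexed by the tracks in $F_l$. We maintain that, for infinitely many boundaries $m$, there are infinitely many $n$ such that the set
\[
E_n^m=\bigl\{x\bigm|t*\sigma_{m_l}^m(x)\in K_{n_l}\cap K_n\text{ for all }\sigma\in\Sigma_l\text{ and all nodes }t\text{ of }q\text{ at }m_l\bigr\}
\]
has measure at least $\delta_l$. For $l>0$ we also maintain that $\delta_l\ge2^{-2N_{m_l}}$. To begin, let $m_0=0$, $\Sigma_0=\{0\}$, and $\delta_0=\delta^2/2$, and choose $n_0$ by the observation on subsequences.

At step $l$, put $\eta=\frac12(\delta_l^2/2)^{(l+1)^{l+1}}$ and fix an integer $C>(l+1)^3/\eta$. Let $m=m_{l+1}$ be one of the infinitely many boundaries above, so large that:
\begin{itemize}
\item $K_{n_l}$ is determined below $m$, and $\eta/2\ge2^{-N_m}$;
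\item above $m$, every track in $F_{l+1}$ has at least $C$ strings in each block, and $\nu$ is $\tup{\alpha,l+1,k_p}$-regular for every column $\alpha\in F_{l+1}$.
\end{itemize}
Choose $n_{l+1}>n_l$ such that $Y_n=E^m_{n_{l+1}}\cap E^m_n$ has measure at least $\delta_l^2/2$ for infinitely many $n$.

Fix such an $n$ and a boundary $m'>m$. For each track in $F_{l+1}$, choose $l+1$ numbers below $C$ independently and uniformly, and let $\Sigma$ be the resulting product set of shifts. Jensen's inequality, applied once for each track and once for $x$, shows that the expected measure of
\[
Y'=\bigcap_{\sigma\in\Sigma}(\sigma_m^{m'})^{-1}[Y_n]
\]
is at least $2\eta$. The probability of a repetition on some track is less than $\eta$. So there is a choice without repetitions for which $\nu(Y')\ge\eta$.

The set $Y'$ is independent of the levels below $m_l$. Fix values $z^*$ of the tracks on $[m_l,m)$ given which it has measure at least $\eta$. By (E2), it contains a product $S\times\{z^*\}\times X$. Here $S$ is a set of fillings on $[m_l,m)$ of measure at least $\eta/2$, and $X$ is a set of continuations above $m$ of measure at least $\delta_{l+1}=\eta2^{-1-N_m}$. There are finitely many possibilities for $\tup{\Sigma,z^*,S}$. Hence one of them works, for infinitely many $m'$, for infinitely many $n$. Fix it and let $\Sigma_{l+1}=\Sigma$.

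If $l>0$ then, writing $N=N_{m_l}$, we have
\[
\log_2(2/\eta)\le2+N^N(1+4N)\le P_{m_l}/2.
\]
By Lemma~\ref{lemma:extract}.\eqref{ex2}, we can shrink $S$ to a set which is $\tup{\alpha,l,k_p+P}$-bushy for all columns $\alpha\in F_l$. If $l=0$, shrink $S$ to a singleton. The block of $q$ on $[m_l,m)$ is the product of this set with the set of $\Sigma_l$-shifts of $z^*$. By the choice of $m_l$, distinct shifts on a track give strings which differ at every level.

The inductive hypothesis now holds for $l+1$, as witnessed by the sets $X$. Moreover, every new node has a continuation in $K_{n_l}$, and therefore all its continuations are in $K_{n_l}$. Setting $k_q=k_p+P$ completes the proof.
\end{proof}

\begin{corollary}\label{corollary:positive} Every Borel set of positive natural measure for $p$ contains the body of an extension of $p$.
\end{corollary}

\section{Sealing}\label{section:sealing}

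\begin{definition} A condition $q$ \emph{seals} an open set $D\subseteq\PP$ if there is a boundary $n$ such that $q\wedge t\in D$ for all nodes $t$ of $q$ at $n$.
\end{definition}

This property passes to extensions of $q$. We shall show that countably many dense open sets can be sealed at once, by induction on the rows which they involve.

For $\beta\le\omega_2$ and $m<\omega$, let $\Lambda(\beta,m)$ be the set of positions which are on a track, on a row below $\beta$, or at a level below $m$. Write $q\le_{\beta,m}p$ if $q\le^*p$ and every point of $[q]$ agrees on $\Lambda(\beta,m)$ with a point of $[p]$. A set is \emph{$\tup{\beta,m}$-open} if it is closed downwards under $\le_{\beta,m}$. Density always refers to $\le$.

\begin{lemma}\label{lemma:project} If $r\le_{\beta,m}p$, then there is $r'\le p$ with $r'\le_{\beta,m}r$.
\end{lemma}
\begin{proof} Suppose $r$ refines $p$ above $n$. Choose $x\in[r]$ and $x'\in[p]$ which agree on $\Lambda(\beta,m)$, and replace the blocks of $r$ below $n$ by the single node given by $x'$.
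\end{proof}

Let $\mathsf S(\beta)$ be the following statement: for all $m$ and $p$, and all countable families of $\tup{\beta,m}$-open sets which are dense below $p$, some $q\le p$ seals every member of the family.

Let $F$ be a finite set of columns and tracks. We say that $p$ is \emph{$\tup{F,l,k}$-rich above} a boundary $m$ if each block above $m$ is $\tup{\alpha,l,k}$-bushy for all columns $\alpha\in F$, and has at least $l$ strings on all tracks in $F$. We say that $q$ \emph{copies $p$ below $n$} if its blocks below $n$ are those of $p$, extended by fixed values on the new columns and tracks.

\begin{lemma}\label{lemma:pure} Assume $\mathsf S(\beta)$. Let $p$ be $\tup{F,l,k}$-rich above $m$, where $\theta_p\le^*k$, and let $D$ be $\tup{\beta,m}$-open and dense. Then some $q\le p$ seals $D$, copies $p$ below a boundary greater than $m$, and is $\tup{F,l,k}$-rich above $m$.
\end{lemma}
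\begin{proof} Let $t$ be a node of $p$ at a boundary $n$. If $r\le p$ takes a single value below $n$, let $r^t\le p$ be obtained by overwriting $r$ with $t$. Let $D^t$ be the $\le_{\beta,m}$-downward closure of the set of such $r$ with $r^t\in D$. Overwriting preserves $\le_{\beta,m}$, so $r^t\in D$ for every $r\in D^t$ for which $r^t$ is defined. The set $D^t$ is dense below $p$: given $r$, extend $r^t$ into $D$ and then restore the original values.

Let $q'\le p$ seal all the countably many sets $D^t$. Since $k_{q'}\le^*k$, there is $n>m$ above which $q'$ refines $p$ and is $\tup{F,l,k}$-rich. Fix a node of $q'$ at $n$. Let $q$ copy $p$ below $n$, using this node on the new columns and tracks, and follow $q'$ above $n$. The restriction of $q$ to any sufficiently long node is equivalent to $r^t$ for some $t$ and some $r\in D^t$.
\end{proof}

\begin{theorem}\label{theorem:seal} $\mathsf S(\beta)$ holds for all $\beta\le\omega_2$.
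\end{theorem}
\begin{proof} We proceed by induction on $\beta$. Fix a condition, and $\tup{\beta,m^*}$-open sets $D_i$, for $i<\omega$, which are dense below it. If $\beta$ is a successor, write $\beta=\omega\alpha+d$ with $0<d<\omega$, and assume that $\alpha$ is a column of the given condition. Otherwise let $d=1$.

Below the given condition we construct a decreasing sequence $\tup{p_l\mid l\ge d}$, with increasing boundaries $m_l\ge\max\{l,m^*\}$. We also choose increasing sets $F_l$, consisting of at most $l$ columns and $l$ tracks of $p_l$, which eventually contain all columns and tracks that appear. In the successor case, $\alpha\in F_d$. We require:
\begin{itemize}
\item[(a)] $p_l$ is $\tup{F_l,l,k_{p_l}}$-rich above $m_l$, and $\theta_{p_l}-k_{p_l}\ge2^{(l+1)P}$ from $m_l$ on;
\item[(b)] for $l'<l$, the condition $p_l$ refines $p_{l'}$ above $m_l$, and $k_{p_{l'}}\le k_{p_l}\le\theta_{p_l}\le\theta_{p_{l'}}$ from $m_l$ on;
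\item[(c)] $p_l$ has at most $N_{m_l}$ nodes at $m_l$, and $p_{l+1}$ copies $p_l$ below $m_l$.
\end{itemize}
For $p_d$, restrict the given condition to a sufficiently long node.

We describe stage $l$, writing $m=m_l$ and $F=F_l$. A \emph{state} is a triple $\tup{p,k,\theta}$, where $k\le\theta$ are functions on $[m,\omega)$ and:
\begin{itemize}
\item $p\le p_l$ copies $p_l$ below $m$;
\item $p$ is $\tup{F,l,k}$-rich above $m$, and $\theta_p\le^*k$;
\item the first block of $p$ above $m$ has exactly $l$ strings on each track in $F$, and one string on every other track.
\end{itemize}
To \emph{glue up to $n$} is to merge the blocks between $m$ and $n$. We take the product of their sets of fillings, and keep as many concatenations of strings as the last clause requires, pairwise different at every level.

For the first state, let $k=(k_{p_l}+\theta_{p_l})/2$ and $\theta=\theta_{p_l}$. Obtain $p$ from $p_l$ by setting $\theta_p=k$ and discarding strings. The conditions in later states will decrease, so the $l$ letters at level $m$ on each track in $F$ remain the same.

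A \emph{task} is a triple $\tup{t,\rho,i}$, where $t$ is a node of $p_l$ at $m$, the function $\rho$ chooses one of the $l$ letters for each track in $F$, and $i\le l$. There are at most $N_m^{N_m+2}\le P_m/4$ tasks. Let $p\wedge\tup{t,\rho}$ be the restriction of $p$ to $t$ and to the strings beginning with $\rho$.

Given a state and a task, put $k'=(k+\theta)/2$. A \emph{witness} is a condition $r\le p\wedge\tup{t,\rho}$ in $D_i$ which has $m$ as a boundary. In the successor case we also require all blocks of $r$ above $m$ to be $\tup{\alpha,d,k'}$-bushy. If $\beta$ is not a successor, then witnesses are dense below $p\wedge\tup{t,\rho}$, since we can restrict to a long node and subdivide the intervals below it.

\begin{claim}\label{claim:task} Suppose $\theta-k\ge4P$. There is $\tilde p\le p$ such that one of the following holds:
\begin{itemize}
\item[(i)] $\tup{\tilde p,k',\theta}$ is a state and $\tilde p\wedge\tup{t,\rho}$ seals $D_i$;
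\item[(ii)] $\tup{\tilde p,k+P,k'}$ is a state and there is no witness below $\tilde p\wedge\tup{t,\rho}$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:task}] Suppose first that $\beta=0$. Choose a witness $r$ and a boundary $n>m$ above which $r$ refines $p$ and is $\tup{F,l,k}$-rich. Restrict $r$ to a node $s$ at $n$. Glue $p$ up to $n$ so that the strings of $s$ on $[m,n)$ are among those kept. Let $\tilde p$ copy this condition below $n$, using $s$ on the new columns and tracks, and follow $r$ above $n$. Then $\tilde p\wedge\tup{t,\rho}\le_{0,m}r$, so (i) holds.

Now let $\beta>0$. In the successor case put $\beta'=\omega\alpha$. In the limit case choose $\beta'<\beta$ above the first $l$ rows of all those columns in $F$ which lie below row $\beta$. Let
\[
D^+=\{r'\mid r'\le_{\beta',m}r\text{ for some witness }r\},
\]
and let $D^-$ consist of the conditions with no $\le_{\beta',m}$-extension in $D^+$. Their union is $\tup{\beta',m}$-open, and is dense by Lemma~\ref{lemma:project}. Lemma~\ref{lemma:pure} gives $p'\le p$ which seals it, say at the boundary $n>m$. Glue $p'$ up to $n$, and let $S$ be its set of fillings on $[m,n)$.

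For $y\in S$, let $p'_y$ be the restriction of $p'$ to the node determined by $t$, $\rho$, and $y$. By Lemma~\ref{lemma:extract}, at the cost of replacing $k$ by $k+P$, we can shrink $S$ so that either all $p'_y$ are in $D^+$, or all are in $D^-$. In the second case (ii) holds with $\tilde p=p'$.

In the first case, for each value $\bar y$ of $y\rest\beta'$ with $y\in S$, choose a witness $r_{\bar y}$ such that $p'_y\le_{\beta',m}r_{\bar y}$. This relation depends only on $\bar y$. Choose $n'>n$ above which $p'$ refines $p$ and all these witnesses, and glue $p'$ up to $n'$. We obtain $\tilde p$ from $p'$ by replacing its fillings on $[m,n')$ with the finite set of all $y$ such that:
\begin{itemize}
\item $y\rest\beta'$ is allowed by $p'$;
\item $y\rest\beta$ is allowed by $r_{\bar y}$, where $\bar y$ is the part of $y\rest\beta'$ below level $n$;
\item $y$ is allowed by $p$;
\item $y$ is zero on the rows in $[\beta',\beta)$ which do not belong to $r_{\bar y}$, and on the rows from $\beta$ on which do not belong to $p$.
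\end{itemize}
Every choice made for the first clause extends to one for the second, because $p'_y\le_{\beta',m}r_{\bar y}$. That in turn extends to one for the third, because $r_{\bar y}\le p$.

We check that the new block is $\tup{\alpha',l,k'}$-bushy for each column $\alpha'\in F$. If $\omega\alpha'+l\le\beta'$, this is inherited from $p'$. If $\omega\alpha'\ge\beta$, it is inherited from $p$. The only other possibility is $\alpha'=\alpha$ in the successor case. Over a given $y\rest\omega\alpha$, the condition $p$ allows a product $\prod_jA_j$ of $k(j)$-bushy sets on the first $l$ rows. The witness allows a product $\prod_jA'_j$ of $k'(j)$-bushy sets on the first $d$ rows, and $A'_j$ is contained in the projection of $A_j$. The new block therefore allows the product of the sets $\{v\in A_j\mid v\rest d\in A'_j\}$, which are $k'(j)$-bushy.

Thus $\tup{\tilde p,k',\theta}$ is a state and $\tilde p\le p$. Let $s$ be a node of $\tilde p\wedge\tup{t,\rho}$ at $n'$, with associated witness $r_{\bar y}$. For any point of $[\tilde p\wedge s]$, the witness allows the tracks and the levels below $m$, since $p'_y\le_{\beta',m}r_{\bar y}$. It allows the rows below $\beta$ on $[m,n')$ by construction, and everything above $n'$ by refinement. As $m$ and $n'$ are boundaries of the witness, we get $\tilde p\wedge s\le_{\beta,m}r_{\bar y}$. Since $m\ge m^*$, this gives $\tilde p\wedge s\in D_i$, and (i) holds.
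\end{proof}

Apply the claim to all tasks in turn. Each application divides $\theta-k$ by at most $4$, so that $\theta-k\ge2^{lP}$ throughout. Let $\tup{p,k^l,\theta^l}$ be the final state. Choose $F_{l+1}$, and then a boundary $m_{l+1}$ of $p$ so large that (a) and (b) hold for $p$ at $l+1$, and $\theta_p\le k^l$ from $m_{l+1}$ on. Glue $p$ up to $m_{l+1}$ and prune the new block with respect to the first $l$ rows of the columns in $F$. The result is $p_{l+1}$, and (c) holds.

We now define a lower bound $q$. Its body is $\bigcap_l[p_l]$, and its boundaries are $0$ and the $m_l$. On $[m_l,m_{l+1})$ let $k_q=k^l$ and $\theta_q=\theta^l$. For the promise, choose increasing $n_l\in\supp b_{p_l}$ so large that $c_{p_l}^{n_l}$ is independent of the levels below $l$ and satisfies, on $[p_l]$,
\[
\mu\bigl(c_{p_l}^{n_l}\bigm|b_{p_l}(n_l)\bigr)\ge1-1/l\quad\text{and}\quad c_{p_l}^{n_l}\le c_{p_{l'}}^{n_l}\text{ for all }l'<l.
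\]
Let $b_q(n_l)=b_{p_l}(n_l)$ and $c_q^{n_l}=c_{p_l}^{n_l}$, and let both be zero at all other $n$. Then $q$ is a condition below every $p_l$.

If $\beta$ is not a successor, then alternative (ii) never occurs, so $q$ seals every $D_i$. Suppose that $\beta$ is a successor. Let $O_i\subseteq[q]$ be the open set of points extending a node $s$ with $q\wedge s\in D_i$.

\begin{claim}\label{claim:meet} The body of every extension of $q$ meets $O_i$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:meet}] It is enough to consider $r\le q$ in $D_i$. Choose $l\ge i$ such that $m_l$ is a boundary of $r$, all blocks of $r$ above $m_l$ are $\tup{\alpha,d,k_r}$-bushy, and $k_r\le\theta_q$ from $m_l$ on. Restrict $r$ to one node at $m_l$ and one choice of strings in the next block. This determines a task $\tup{t,\rho,i}$ of stage $l$.

Suppose that this task ended in alternative (ii). With $k'$ as in that task, we have $\theta_q\le k'$ on $[m_l,m_{l+1})$. The same holds from $m_{l+1}$ on, since there $\theta_q\le\theta_{p_{l+1}}\le k^l\le k'$. So $r$ is a witness below $\tilde p\wedge\tup{t,\rho}$, a contradiction. Hence the task ended in alternative (i), and the restricted condition $r$ has its body in $O_i$.
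\end{proof}

By Corollary~\ref{corollary:positive}, each $O_i$ has full measure for a natural measure of $q$. By the same corollary, some $q'\le q$ has its body in $\bigcap_iO_i$. By compactness, $q'$ seals every $D_i$.
\end{proof}

\begin{corollary}\label{corollary:reading} $\PP$ preserves cardinals and forces $\dd=\aleph_1$ and $2^{\aleph_0}\le\lambda$. If $\dot y$ names a point of a Polish space coded in the ground model, then densely many $p$ \emph{read} $\dot y$, that is, force $\dot y=\Phi(\dot x)$ for some continuous $\Phi$ on $[p]$.
\end{corollary}
\begin{proof} By $\mathsf S(\omega_2)$, every name for an $\omega$-sequence of ordinals is, below a dense set of conditions, covered by a ground-model sequence of finite sets. With CH and Lemma~\ref{lemma:delta}, this gives the preservation of cardinals and $\dd=\aleph_1$. Sealing the sets which decide $2^{-n}$-approximations of $\dot y$ gives $\Phi$. There are only $\lambda^{\aleph_0}=\lambda$ readings.
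\end{proof}

\section{Ultrafilter numbers}\label{section:ultra}

Let $G$ be $\PP$-generic. We begin with the random algebra.

\begin{theorem}\label{theorem:random} In $V[G]$ we have $\uu(\B_\omega)\le\aleph_2$ and $\uu=\aleph_1$.
\end{theorem}
\begin{proof} The sequences $\tup{c_p^n(\dot g)\mid n<\omega}$, for $p\in G$, generate a proper filter on ${}^\omega\B_\omega/\Fin$. Promises involve only columns, so there are at most $(\aleph_2^{\aleph_0})^V=\aleph_2$ generators. We show that this filter is an ultrafilter. Theorem~\ref{theorem:known} then gives the first assertion. Applying the result to characteristic functions shows that the ground-model sets $\supp b_p$, for $p\in G$, generate an ultrafilter on $\mathcal P(\omega)/\mathrm{fin}$, which gives the second.

Let $p$ read a name $\dot f\in{}^\omega\B_\omega$ through the functions $\Phi_n$, and let $\nu$ be a natural measure for $p$. For $n\in\supp b_p$ and $0<e\le b_p(n)$, put
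\[
\Psi_n(x,e)=\mu(\neg c_p^n(g)\mid e)+\min\{\mu(\Phi_n(x)\mid e),\mu(\neg\Phi_n(x)\mid e)\}.
\]
Consider the weighted average over $e$ in the partition of $b_p(n)$ by the basic clopen sets of a given length. The average of the first term is $\mu(\neg c_p^n(g)\mid b_p(n))$. For each $x$, the average of the second term tends to $0$ as the length grows. By (P3) and dominated convergence, we can choose $0<b(n)\le b_p(n)$ so that $\int\Psi_n(x,b(n))\,d\nu$ tends to $0$ along $\supp b_p$.

Replace $\dot f$ by its complement if necessary. By Markov's inequality there are $\eta_n\to0$ such that, for infinitely many $n$, the set of $x$ with $\mu(c_p^n(g)\wedge\Phi_n(x)\mid b(n))\ge1-\eta_n$ has measure at least $1/3$. Theorem~\ref{theorem:density} gives $q\le p$ and $n_0<n_1<\dotsb$ such that
\[
\mu\bigl(c_p^{n_i}(g)\wedge\Phi_{n_i}(x)\bigm|b(n_i)\bigr)\ge1-4^{-i}\quad\text{for all }x\in[q].
\]

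Next we remove the dependence on the tracks. Choose increasing $M_j$ such that, if $x,x'\in[q]$ agree below $M_j$, then
\[
\mu\bigl(\Phi_{n_i}(x)\bigtriangleup\Phi_{n_i}(x')\bigm|b(n_i)\bigr)\le4^{-j}\quad\text{for all }i\le j.
\]
Merge blocks into long intervals and discard strings, so that the number of strings grows sufficiently slowly. In this way we may assume that $q$ allows at most $2^j$ values of $z$ below $M_j$. Let $Z_j$ be a set of at most $2^j$ values of $z$ allowed by $q$ which represents them all. Define
\[
e_i(g)=b(n_i)\wedge c_p^{n_i}(g)\wedge\bigwedge_{j\ge i}\bigwedge_{z\in Z_j}\Phi_{n_i}(g,z).
\]
This is a Borel function and, by continuity, $e_i(g)\le\Phi_{n_i}(g,z)$ for all $\tup{g,z}\in[q]$. Comparing each member of $Z_{j+1}$ with its representative in $Z_j$, we obtain
\[
\mu(\neg e_i(g)\mid b(n_i))\le2^i4^{-i}+\sum_{j\ge i}2^{j+1}4^{-j}=5\cdot2^{-i}.
\]

Choose boundaries $m(i)\to\infty$ so slowly that the number of nodes of $q$ at $m(i)$ is $o(2^i)$. If $g$ is allowed by $q$ above $m(i)$, let $c^{n_i}(g)$ be the meet of the $e_i(t*g)$ over all these nodes $t$; otherwise let $c^{n_i}(g)=0$. Set $b(n)$ and $c^n$ to zero for $n\notin\{n_i\mid i<\omega\}$. Then $\tup{b,c}$ satisfies (P3). With this promise, $q$ extends $p$ and forces $c^n(\dot g)\le\dot f(n)$ for all $n$.
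\end{proof}

We turn to the Cohen algebra, verifying first the hypotheses of Lemma~\ref{lemma:criterion}.

\begin{proposition}\label{proposition:avoid} In $V[G]$, every slalom is avoided by a ground-model point, and any $\aleph_1$ slaloms are avoided by a single point. In particular, $\non(\M)\ge\aleph_2$.
\end{proposition}
\begin{proof} Let $p$ read a slalom through $\Phi$. Since $\sum_mh_m/H_m<\infty$, Fubini's theorem gives a point $e$ which avoids $\Phi(x)$ for $\nu$-almost every $x$, where $\nu$ is a natural measure. Corollary~\ref{corollary:positive} proves the first assertion.

Given names for $\aleph_1$ slaloms, fix for each a maximal antichain of conditions reading it. By the $\aleph_2$-c.c., some $\alpha<\omega_2$ lies above all their columns. Fix maps $\pi_m\colon\Gamma_m\to H_m$ with fibres of equal size, and let $e(m)=\pi_m(g_{\omega\alpha}(m))$.

Suppose that $q$ contains column $\alpha$ and extends one of the chosen conditions, whose reading is $\Phi$. Take a natural measure for $q$, and condition on the tracks and the rows below $\omega\alpha$; these determine $\Phi(x)$. For almost all $m$, the value $g_{\omega\alpha}(m)$ is then uniform on a set of density at least $2^{-L_m^{m+1}}\ge1/h_m$. Hence $e(m)\in\Phi(x)(m)$ has probability at most $h_m^2/H_m=2^{-m}$. By the Borel--Cantelli lemma and Corollary~\ref{corollary:positive}, an extension of $q$ forces that $e$ avoids this slalom. Thus $e$ avoids all the given slaloms.

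For the last assertion, note that the points which are eventually different from $e$ form a meagre set.
\end{proof}

We need Bogolyubov's lemma: if $Y\subseteq\F_2^n$ has density $\delta>0$, then $Y+Y+Y+Y$ contains a subspace of codimension at most $\delta^{-2}$ (see \cite[Section 7.8]{Zhao}).

\begin{theorem}\label{theorem:thin} In $V[G]$, every ultrafilter on $T$ with a base of size less than $\lambda$ contains a thin set.
\end{theorem}
\begin{proof} Let $p$ force that $\{\dot Y_\zeta\mid\zeta<\kappa\}$ is a base for the ultrafilter $\dot U$, where $\kappa<\lambda$. For each $\zeta$, fix a maximal antichain of conditions reading $\dot Y_\zeta$. By the $\aleph_2$-c.c., there are distinct tracks $\tau_j$, for $j<\omega$, which occur in none of these conditions. For $\alpha<\omega_2$ and $x\in\Omega$, let
\[
C_\alpha(x)=\Bigl\{s\in T\Bigm|\sum_{m<\abs{s}}\sum_{j\le m}g_{\omega\alpha+j}(m)\bigl(z_{\tau_j}(m),s\rest(m+1)\bigr)=1\text{ in }\F_2\Bigr\}.
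\]

For each $\alpha$ of cofinality $\omega_1$, choose $p_\alpha\le p$ containing column $\alpha$ and all the $\tau_j$, which either forces a particular $\dot Y_\zeta$ to be contained in $C_\alpha(\dot x)$, or forces it to be disjoint from $C_\alpha(\dot x)$. We may assume that $p_\alpha$ extends a member of the antichain for this $\dot Y_\zeta$. So $\dot Y_\zeta$ is read by a function $\Phi_\alpha$ independent of the tracks $\tau_j$. By continuity, the forced relation between $\Phi_\alpha(x)$ and $C_\alpha(x)$ holds for all $x\in[p_\alpha]$. Consequently, if $x,x'\in[p_\alpha]$ differ only on the tracks $\tau_j$, then
\begin{equation}\label{eq:flip}
\Phi_\alpha(x)\cap\bigl(C_\alpha(x)\bigtriangleup C_\alpha(x')\bigr)=\emptyset.
\end{equation}

Choose $\alpha_0<\dots<\alpha_3$ and $\Delta$ as in Lemma~\ref{lemma:delta}. Each $\alpha_r$ is the first column of $p_{\alpha_r}$ after $\Delta$, so these four columns correspond under the isomorphisms. Let $k$ be the common function $k_{p_{\alpha_r}}$. For almost all intervals $J$, choose $j=j(J)<\min J$, tending to infinity, such that the blocks on $J$ are $\tup{\alpha_r,j+1,k}$-bushy and have two distinct strings $v,v'$ on track $\tau_j$.

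Fix such a $J$ and an allowed filling $y$ of $\Delta$ on $J$. Over $y$, all four conditions allow the same product $\prod_{m\in J}A_m$ on the first $j+1$ rows of their column $\alpha_r$. For $m\in J$, put $\eta=2^{-L_m^{m-j+1}}$. Every node of $A_m$ of length $j$ has at least $\eta\abs{\Gamma_m}$ successors. Let $Y_m$ be the set of $\gamma\in\Gamma_m$ such that the nodes of length $j$ which admit $\gamma$ as a successor have branching measure at least $\eta/2$. Then $Y_m$ has density at least $\eta/2$.

For $j'<j$ we have $L_m^{m-j+1}+j+1\le2L_m^{m-j'}$. So, by (E1), for every $\gamma\in Y_m$ there is a $(k(m)+2)$-bushy set $A_m^\gamma\subseteq\Gamma_m^j$ with
\[
A_m^\gamma\times\{\gamma\}\subseteq A_m.
\]

As $v(m)\ne v'(m)$, the formula $\partial\gamma(s)=\gamma(v(m),s)+\gamma(v'(m),s)$ defines a linear surjection $\partial\colon\Gamma_m\to\F_2^{T_m}$. By Bogolyubov's lemma, the image of $Y_m+Y_m+Y_m+Y_m$ contains a subspace $W_m$ of codimension at most $(2/\eta)^2\le h_m$.

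We choose $f_m\in W_m$ and $\Theta_m\subseteq T_m$ by recursion on $m\in J$. Let $B_m=T_m$ if $m=\min J$, and otherwise let $B_m$ be the set of immediate successors of the nodes in $\Theta_{m-1}$. The members of $W_m$ supported in $B_m$ form a subspace of $\F_2^{B_m}$ of codimension at most $h_m$. It projects onto some set of at least $\abs{B_m}-h_m$ coordinates, so it contains a vector $f_m$ with at most $h_m$ zeros in $B_m$. Let $\Theta_m$ be the set of these zeros. By induction, for $s\in T_m$,
\begin{equation}\label{eq:zero}
\sum_{i\in J,\ i\le m}f_i(s\rest(i+1))=0\iff s\in\Theta_m,
\end{equation}
and in that case $s\rest(i+1)\in\Theta_i$ for all $i\le m$ in $J$.

Choose $\gamma_m^0,\dots,\gamma_m^3\in Y_m$ with $\sum_r\partial\gamma_m^r=f_m$. Over $y$, keep only those fillings of $p_{\alpha_r}$ whose first $j+1$ rows of column $\alpha_r$ lie in
\[
\prod_{m\in J}\bigl(A_m^{\gamma_m^r}\times\{\gamma_m^r\}\bigr).
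\]
Do this for all $y$ and all the chosen $J$. The resulting blocks are $\tup{\alpha_r,j(J),k+2}$-bushy, and bushiness for the other columns is unaffected. Replacing $k$ by $k+2$, we obtain four stronger conditions which still allow the same fillings on $\Delta$. By Lemma~\ref{lemma:delta}, they have a common extension $q$.

Let $x\in[q]$ and $s\in\bigcap_r\Phi_{\alpha_r}(x)$. Let $J$ be one of the chosen intervals with $\min J<\abs{s}$, and let $y$ be the filling of $\Delta$ on $J$ given by $x$. Apply \eqref{eq:flip} to the two points obtained from $x$ by putting $v$ and $v'$ on track $\tau_{j(J)}$. This gives
\[
\sum_{m\in J,\ m<\abs{s}}\partial\gamma_m^r(s\rest(m+1))=0\quad\text{for each }r<4.
\]
Summing over $r$ and using \eqref{eq:zero}, we get $s\rest(m+1)\in\Theta_m$ for all $m\in J$ below $\abs{s}$. The sets $\Theta_m$ depend on $x$ but not on $s$, and have size at most $h_m$. Therefore $\bigcap_r\Phi_{\alpha_r}(x)$ is thin for every $x\in[q]$, and $q$ forces that $\dot U$ contains a thin set.
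\end{proof}

Putting these results together, we obtain the main theorem.

\begin{theorem}\label{theorem:main} Assume CH and let $\lambda=\lambda^{\aleph_0}\ge\aleph_2$. Then $\PP$ preserves cardinals and forces
\[
\uu=\dd=\aleph_1,\qquad\non(\M)=\cof(\N)=\uu(\B_\omega)=\aleph_2,\qquad\uu(\C_\omega)=2^{\aleph_0}=\lambda.
\]
\end{theorem}
\begin{proof} The first group of equalities follows from Corollary~\ref{corollary:reading} and Theorem~\ref{theorem:random}. By Proposition~\ref{proposition:avoid}, Theorem~\ref{theorem:known}, and Theorem~\ref{theorem:random},
\[
\aleph_2\le\non(\M)\le\cof(\N)\le\uu(\B_\omega)\le\aleph_2.
\]
By Proposition~\ref{proposition:avoid} and Lemma~\ref{lemma:criterion}, every ultrafilter on $\C_\omega$ has a projection containing no thin set. By Theorem~\ref{theorem:thin}, this projection has no base of size less than $\lambda$, and so neither does the ultrafilter. Hence $\lambda\le\uu(\C_\omega)\le2^{\aleph_0}\le\lambda$.
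\end{proof}

Under CH we may take $\lambda=\aleph_3$. By Corollary~\ref{corollary:one}, the resulting values $\uu(\B_\omega)=\aleph_2$ and $\uu(\C_\omega)=\aleph_3$ are the smallest for which $\uu(\B_\omega)<\uu(\C_\omega)$ can hold. Together with the model of \cite{BP}, this shows that, if ZFC is consistent, it proves neither $\uu(\C_\omega)\le\uu(\B_\omega)$ nor $\uu(\B_\omega)\le\uu(\C_\omega)$.

\begin{thebibliography}{99}
\bibitem{BJ} T. Bartoszy{\'n}ski and H. Judah, \emph{Set theory: on the structure of the real line}, A K Peters, 1995.
\bibitem{BHP} J. Brendle, M. Hru{\v s}{\'a}k, and F. Parente, \emph{Almost refinement, reaping, and ultrafilter numbers}, arXiv:2410.18595.
\bibitem{BP} J. Brendle and F. Parente, \emph{Combinatorics of ultrafilters on Cohen and random algebras}, J. Symb. Log. \textbf{87} (2022), 109--126.
\bibitem{Burke} M. R. Burke, \emph{Weakly dense subsets of the measure algebra}, Proc. Amer. Math. Soc. \textbf{106} (1989), 867--874.
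\bibitem{CG} D. Chodounsk{\'y} and O. Guzm{\'a}n, \emph{There are no P-points in Silver extensions}, Israel J. Math. \textbf{232} (2019), 759--773.
\bibitem{DLT} C. A. Di Prisco, J. Llopis, and S. Todorcevic, \emph{Parametrized partitions of products of finite sets}, Combinatorica \textbf{24} (2004), 209--232.
\bibitem{FGKS} A. Fischer, M. Goldstern, J. Kellner, and S. Shelah, \emph{Creature forcing and five cardinal characteristics in Cicho{\'n}'s diagram}, Arch. Math. Logic \textbf{56} (2017), 1045--1103.
\bibitem{HO} S. Horvath and T. {\"O}zalp, \emph{Laver ultrafilters}, arXiv:2602.01478.
\bibitem{KS} J. Kellner and S. Shelah, \emph{Creature forcing and large continuum: the joy of halving}, Arch. Math. Logic \textbf{51} (2012), 49--70.
\bibitem{RS} A. Ros{\l}anowski and S. Shelah, \emph{Norms on possibilities I: forcing with trees and creatures}, Mem. Amer. Math. Soc. \textbf{141} (1999), no.~671.
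\bibitem{SZ} S. Shelah and J. Zapletal, \emph{Ramsey theorems for product of finite sets with submeasures}, Combinatorica \textbf{31} (2011), 225--244.
\bibitem{TT} S. Todorcevic and K. Tyros, \emph{Subsets of products of finite sets of positive upper density}, J. Combin. Theory Ser. A \textbf{120} (2013), 183--193.
\bibitem{Zhao} Y. Zhao, \emph{Graph theory and additive combinatorics}, Cambridge University Press, 2023.
\end{thebibliography}
\end{document}
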